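# A short proof of existence for the mean-convex horizontal mean curvature flow in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bombardieri, Fogagnolo and Franceschi proved that the arrival time equation of the horizontal mean curvature flow has a right-Lipschitz viscosity solution on two classes of mean-convex domains in the Heisenberg group. We give a short, elementary proof that treats both classes at once. A multiple of the right-invariant distance to the complement of the domain is a supersolution, and the largest subsolution below it is automatically Lipschitz and solves the problem. The proof needs only one inequality on the boundary, which we show is also necessary.

## 1. Introduction

Let $\mathbb H$ be $\mathbb R^3$ with the product
$$(x,y,z)(x',y',z')=\bigl(x+x',\ y+y',\ z+z'+\tfrac12(xy'-x'y)\bigr).$$
The left-invariant horizontal fields and their right-invariant counterparts are
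$$X=\partial_x-\tfrac y2\partial_z,\quad Y=\partial_y+\tfrac x2\partial_z,\qquad \tilde X=\partial_x+\tfrac y2\partial_z,\quad \tilde Y=\partial_y-\tfrac x2\partial_z .$$
Write $\nabla=(X,Y)$ and $\tilde\nabla=(\tilde X,\tilde Y)$. Let $\nabla^2$ be the horizontal Hessian and $\Delta=X^2+Y^2$ its trace. Euclidean derivatives are denoted by $D$ and $D^2$. Let $\tilde d$ be the Carnot–Carathéodory distance of the orthonormal frame $\tilde X,\tilde Y$. A function is *right-Lipschitz* if it is Lipschitz for $\tilde d$.

Throughout, $\Omega$ is a bounded open set with $C^2$ boundary. Write $\Omega=\{\rho>0\}$, where $\rho\in C^2(\mathbb R^3)$ and $D\rho\ne0$ on $\partial\Omega$. The arrival time problem for the horizontal mean curvature flow of $\partial\Omega$ is
$$Fu:=-\Delta u+\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}=1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{MCF}$$
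A boundary point is *characteristic* if $\nabla\rho=0$ there. At the other boundary points, the horizontal mean curvature is $H=F\rho/|\nabla\rho|$.

### Previous results

The Euclidean version of (MCF) was solved by Evans and Spruck [7]. In the Heisenberg group, the parabolic level set flow was studied by Capogna and Citti [2] and by Ferrari, Liu and Manfredi [8], among others. Cesaroni, Novaga and Pozzi [4] constructed a flat flow, and Dirr, Dragoni and von Renesse [6] gave a stochastic approach. For (MCF) itself, the best result known to us is the main theorem of [1].

**Theorem 1** (Bombardieri, Fogagnolo, Franceschi [1, Theorem 1.1]). *Assume one of the following.*

- **(A)** *$\Omega$ is invariant under rotations about the $z$-axis, $\partial\Omega$ is homeomorphic to a sphere, and $H$ extends to a continuous, strictly positive function on $\partial\Omega$.*
- **(B)** *$\partial\Omega$ has no characteristic points and $H>0$.*

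*Then (MCF) has a right-Lipschitz viscosity solution $u\in C(\overline\Omega)$.*

The proof in [1] is the only one we know. It approximates $\mathbb H$ by Riemannian manifolds, applies the existence theory for Riemannian mean-convex flows, and controls gradients by a Bochner identity. Case (A) also requires the construction of approximating domains with prescribed Riemannian mean curvature, and Brakke's regularity theorem. Case (B) requires a separate barrier estimate, uniform in two parameters.

### What is new

We prove Theorem 1 without approximating the metric, the domain or the equation, and without a comparison principle or any regularity theory. The same argument gives the existence half of the following criterion.

**Theorem 2.** *Let $L>0$. Problem (MCF) has a viscosity solution that is $L$-Lipschitz for $\tilde d$ on $\overline\Omega$ if and only if*
$$|\tilde\nabla\rho|\le L\,H\,|\nabla\rho|\qquad\text{at every non-characteristic point of }\partial\Omega. \tag{$*$}$$

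Condition $(*)$ does not depend on the choice of $\rho$. It also holds for domains not covered by Theorem 1, such as ellipsoids with three distinct axes (Section 4).

*Proof of Theorem 1 from the "if" part of Theorem 2.* In case (B), $H|\nabla\rho|$ is continuous and positive on the compact set $\partial\Omega$, so $(*)$ holds for large $L$. In case (A), the field $x\partial_y-y\partial_x$ is tangent to $\partial\Omega$. Hence
$$|\nabla\rho|^2-|\tilde\nabla\rho|^2=2\rho_z\,(x\rho_y-y\rho_x)=0\quad\text{on }\partial\Omega,$$
and $(*)$ holds with $L=1/\min H$. ∎

The "if" part is proved in Section 3. Section 4 contains the converse and is not needed for Theorem 1. We do not address uniqueness, or the results of [1] on self-similar solutions.

### Sources of the ideas

Perron's method for viscosity solutions is due to Ishii [9]; see also [5, §4]. Proving continuity of a Perron envelope by translating its competitors goes back to Walsh [11]. Translating a test function to a nearest point is the usual device for inf-convolutions. Right-invariant Lipschitz bounds for left-invariant equations appear in [2] and [10]. The equality of the two gradient norms under rotational symmetry is also used in [1]. We use no result from these papers.

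## 2. Preliminaries

**The distance.** We use two textbook facts [3, Chapter 2]: $\tilde d$ is a distance that induces the Euclidean topology, and any two points are joined by a minimizing geodesic. (They are usually stated for the left-invariant distance, which inversion carries to $\tilde d$.) Put $\|g\|=\tilde d(g,0)$. Right invariance gives
$$\tilde d(p,q)=\|pq^{-1}\|,\qquad \tilde d(gp,p)=\|g\|=\|g^{-1}\|. \tag{1}$$
Thus left translation by $g$, which preserves the equation, moves every point by the same distance $\|g\|$.

**The operator.** For $\phi$ of class $C^2$ near $p$, let $F_+\phi(p)$ and $F_-\phi(p)$ be the maximum and the minimum of
$$-\nabla^2\phi(p)(\tau,\tau)\qquad\text{over unit vectors }\tau\in\mathbb R^2\text{ with }\tau\cdot\nabla\phi(p)=0 .$$
Both equal $F\phi(p)$ when $\nabla\phi(p)\neq0$. The operators $F_\pm$ commute with left translations. Since the constraint is closed and the unit circle is compact, $F_+\phi$ is upper semicontinuous and $F_-\phi$ is lower semicontinuous.

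For constant $\tau$, the field $V_\tau=\tau_1X+\tau_2Y$ annihilates its own Euclidean coefficients. Therefore
$$\tau\cdot\nabla\phi=D\phi\cdot V_\tau,\qquad \nabla^2\phi(\tau,\tau)=D^2\phi(V_\tau,V_\tau). \tag{2}$$

**Viscosity solutions.** A function $\phi$ of class $C^2$ near $p$ *touches $u$ from above* at $p$ if $\phi\ge u$ near $p$ and $\phi(p)=u(p)$. Touching from below is defined in the same way. A continuous function $u$ is

- a *subsolution* if $F_-\phi(p)\le1$ whenever $\phi$ touches $u$ from above at $p$;
- a *supersolution* if $F_+\phi(p)\ge1$ whenever $\phi$ touches $u$ from below at $p$.

A *solution* of (MCF) is a function $u\in C(\overline\Omega)$ that is both in $\Omega$ and vanishes on $\partial\Omega$.

Where $\nabla\phi(p)=0$, the definition in [1] requires the corresponding inequality for $-\Delta\phi+\nabla^2\phi(\eta,\eta)$, for some $\eta$ with $|\eta|\le1$. This expression equals $-\nabla^2\phi(\tau,\tau)$ when $\eta,\tau$ are orthonormal. So our solutions are solutions in the sense of [1].

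By (2) and the second derivative test, a $C^2$ function $\phi$ with $F_-\phi\le 1$ is a subsolution. Directly from the definition, the maximum of two subsolutions is a subsolution.

**Characteristic points.** The non-characteristic points are dense in $\partial\Omega$. Otherwise a piece of $\partial\Omega$ would be a $C^2$ graph $z=f(x,y)$ with $f_x=-y/2$ and $f_y=x/2$, contradicting $f_{xy}=f_{yx}$. Since $H|\nabla\rho|=F\rho$ and $F_+\rho$ is upper semicontinuous, $(*)$ therefore implies
$$|\tilde\nabla\rho|\le L\,F_+\rho\qquad\text{on all of }\partial\Omega. \tag{3}$$

## 3. Existence

Assume $(*)$ and define
$$w(p)=L\,\tilde d(p,\mathbb H\setminus\Omega),\qquad p\in\mathbb H .$$
This function is nonnegative, vanishes outside $\Omega$, and is $L$-Lipschitz for $\tilde d$.

**Lemma 3.** *The function $w$ is a supersolution in $\Omega$.*

*Proof.* Let $\phi$ touch $w$ from below at $p\in\Omega$. Every curve from $p$ to $\mathbb H\setminus\Omega$ meets the compact set $\partial\Omega$, so $w(p)=L\,\tilde d(p,q)$ for some $q\in\partial\Omega$. Put $g=pq^{-1}\ne 0$ and $\psi(\xi)=\phi(g\xi)$. Then $\psi(q)=L\|g\|$, and $\phi\le w$ gives
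$$\psi(\xi)\le L\,\tilde d(g\xi,\zeta)\qquad\text{for all }\xi\text{ near }q\text{ and all }\zeta\notin\Omega. \tag{4}$$
We use (4) twice.

*First take $\zeta=q$.* Let $a_t$ be a unit speed minimizing geodesic from $0$ to $g$, and put $\xi_t=a_t^{-1}q$. By (1),
$$\tilde d(\xi_t,q)=t,\qquad \tilde d(g\xi_t,q)=\|ga_t^{-1}\|=\tilde d(g,a_t)=\|g\|-t .$$
So (4) gives $\psi(q)-\psi(\xi_t)\ge Lt$ for small $t>0$. On the other hand, integration along a minimizing geodesic from $q$ to $\xi_t$ gives $\psi(q)-\psi(\xi_t)\le t\,|\tilde\nabla\psi(q)|+o(t)$. Hence
$$|\tilde\nabla\psi(q)|\ge L. \tag{5}$$

*Next take $\zeta=\xi$.* By (1) and (4), $\psi(\xi)\le L\|g\|=\psi(q)$ for all $\xi\notin\Omega$ near $q$. So $q$ is a local maximum point of $\psi$ on $\{\rho\le0\}$. Hence $D\psi(q)=\mu D\rho(q)$ for some $\mu\ge0$, and $\mu>0$ by (5).

The function $\psi-\mu\rho$ has a critical point at $q$, and its restriction to $\partial\Omega$ has a local maximum there. Thus
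$$-D^2\psi(q)(V,V)\ge-\mu\,D^2\rho(q)(V,V)\qquad\text{for all }V\in T_q\partial\Omega .$$
By (2), the unit vectors $\tau$ admissible for $F_+\psi(q)$ and for $F_+\rho(q)$ are the same, namely those with $V_\tau(q)\in T_q\partial\Omega$. Therefore $F_+\psi(q)\ge\mu F_+\rho(q)$. Left invariance, (3) and (5) now give
$$F_+\phi(p)=F_+\psi(q)\ \ge\ \mu F_+\rho(q)\ \ge\ \frac{\mu\,|\tilde\nabla\rho(q)|}{L}=\frac{|\tilde\nabla\psi(q)|}{L}\ \ge\ 1. \qquad\blacksquare$$

*Proof of the "if" part of Theorem 2.* Let $\mathcal S$ be the set of continuous functions $v\le w$ that are subsolutions **on all of $\mathbb H$**, and put
$$u=\sup_{v\in\mathcal S}v .$$
Since $0\in\mathcal S$, we have $0\le u\le w$. In particular $u=0$ on $\partial\Omega$.

*Step 1: $u$ is $L$-Lipschitz for $\tilde d$.* Let $v\in\mathcal S$ and $g\in\mathbb H$. The function $p\mapsto v(gp)-L\|g\|$ is a subsolution, and by (1),
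$$v(gp)-L\|g\|\le w(gp)-L\,\tilde d(gp,p)\le w(p).$$
So this function belongs to $\mathcal S$. Taking the supremum over $v$ gives $u(gp)-L\|g\|\le u(p)$. With $g=qp^{-1}$, this reads $u(q)-u(p)\le L\,\tilde d(q,p)$. In particular, $u$ is continuous.

The remaining two steps are the standard ones of Perron's method. Balls and the norm $|\xi-p|$ are Euclidean.

*Step 2: $u$ is a subsolution on $\mathbb H$.* Let $\phi$ touch $u$ from above at $p$. Adding $|\xi-p|^4$ to $\phi$ does not change $F_-\phi(p)$, so we may assume $u-\phi\le-|\xi-p|^4$ on a closed ball $B$ centered at $p$. Choose $v_n\in\mathcal S$ with $v_n(p)\to u(p)$, and let $p_n$ maximize $v_n-\phi$ on $B$. Then
$$v_n(p)-u(p)\le(v_n-\phi)(p_n)\le-|p_n-p|^4,$$
so $p_n\to p$. For large $n$, the function $\phi$ plus a constant touches $v_n$ from above at $p_n$, so $F_-\phi(p_n)\le1$. Lower semicontinuity gives $F_-\phi(p)\le1$.

*Step 3: $u$ is a supersolution in $\Omega$.* Suppose that $\phi$ touches $u$ from below at $p\in\Omega$ and that $F_+\phi(p)<1$. Then $\phi(p)<w(p)$, since otherwise $\phi$ would touch $w$ from below, contrary to Lemma 3. Subtract $|\xi-p|^4$ from $\phi$. As $F_+\phi$ is upper semicontinuous, there is a small closed ball $B$ centered at $p$ such that
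$$F_+\phi<1\ \text{ on }B,\qquad \phi<w\ \text{ on }B,\qquad \phi<u\ \text{ on }\partial B .$$
For small $\varepsilon>0$, the function $\phi+\varepsilon$ satisfies the same three inequalities. Define $v=\max\{u,\phi+\varepsilon\}$ on $B$ and $v=u$ elsewhere. Then $v\le w$, and $v=u$ near $\partial B$. Inside $B$, the function $v$ is the maximum of two subsolutions. Hence $v\in\mathcal S$. But $v(p)=u(p)+\varepsilon$, which contradicts the definition of $u$. ∎

This completes the proof of Theorem 1.

## 4. Necessity, and further consequences

*Proof of the "only if" part of Theorem 2.* Let $u$ be a solution that is $L$-Lipschitz for $\tilde d$. A constant cannot touch $u$ from below in $\Omega$. So $u$ has no local minimum there, and $u>0$ in $\Omega$.

Suppose that $L\,F\rho(q)<|\tilde\nabla\rho(q)|$ at a non-characteristic point $q\in\partial\Omega$. This is an open condition. The points where $\tilde\nabla\rho\ne0$ are dense in $\partial\Omega$, by the argument given for $\nabla\rho$ in Section 2, so we may assume $\tilde\nabla\rho(q)\neq0$. After multiplying $\rho$ by a constant slightly larger than $L/|\tilde\nabla\rho(q)|$, we have
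$$F\rho(q)<1,\qquad m:=|\tilde\nabla\rho(q)|>L .$$

Put $\sigma(\xi)=\rho(\xi)-|\xi-q|^4$. Choose a closed ball $B$ centered at $q$ on which $\nabla\sigma\ne0$ and $F\sigma<1$. The compact set $K=B\cap\{\sigma\ge0\}$ lies in $\Omega\cup\{q\}$, so $u\ge\varepsilon$ on $K\cap\partial B$ for some $\varepsilon>0$. Let $\phi=\varepsilon\tanh(\sigma/\varepsilon)$. Then $\phi\le u$ on $\partial K$, while on $B$ we have
$$\nabla\phi\ne0,\qquad F\phi=\frac{F\sigma}{\cosh^2(\sigma/\varepsilon)}<1 .$$
A negative minimum of $u-\phi$ on $K$ would be attained at an interior point of $K$ lying in $\Omega$, contrary to the supersolution property. Hence $u\ge\phi$ on $K$.

Write $\tilde\nabla\rho(q)=m(\alpha,\beta)$ and let $\xi_t=(t\alpha,t\beta,0)\,q$. Then $\tilde d(\xi_t,q)\le t$ and $\sigma(\xi_t)=mt+o(t)$. So for small $t>0$ we have $\xi_t\in K$, and
$$Lt\ge u(\xi_t)\ge\phi(\xi_t)=mt+o(t).$$
This contradicts $m>L$. ∎

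This proof tests only with constants and with functions whose horizontal gradient does not vanish. So Theorem 2 also holds verbatim with the definition of solution in [1].

**Rotationally symmetric domains.** In case (A) we used only the symmetry and $\inf H>0$. The assumptions on the topology of $\partial\Omega$ and on the continuous extension of $H$ can be dropped. Rotations about the $z$-axis preserve $w$ and $\mathcal S$, so our solution is rotationally symmetric. It is therefore invariant under $(x,y,z)\mapsto(x,-y,z)$, a map that exchanges the left- and right-invariant distances. Hence it is also $L$-Lipschitz for the left-invariant distance.

**Uniformly convex domains.** Suppose that the Euclidean principal curvatures of $\partial\Omega$ are positive. Then there is $c>0$ with $-D^2\rho(V,V)\ge c|V|^2$ for all $V$ tangent to $\partial\Omega$. For unit $\tau$, the vector $V_\tau$ has Euclidean length at least $1$. So (2) gives $H|\nabla\rho|=F\rho\ge c$, and $(*)$ holds for large $L$. Thus (MCF) has a right-Lipschitz solution on every such domain, with no assumption on symmetry or on characteristic points.

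**Mean convexity alone is not enough.** We have $\tilde\nabla\rho=\nabla\rho+\rho_z\,(y,-x)$, so $\tilde\nabla\rho\neq0$ at any characteristic point off the $z$-axis. If $H$ is bounded near such a point, then $(*)$ fails for every $L$. For example, take a domain satisfying (A) and left-translate it by an element off the $z$-axis. The translate still has $\inf H>0$, and the translated solution solves (MCF) on it, but no solution on it is right-Lipschitz.

## References

1. G. Bombardieri, M. Fogagnolo, V. Franceschi, *Mean-convex horizontal mean curvature flow in the Heisenberg group*, arXiv:2610.38929 (2026).
2. L. Capogna, G. Citti, *Generalized mean curvature flow in Carnot groups*, Comm. Partial Differential Equations 34 (2009), 937–956.
3. L. Capogna, D. Danielli, S. D. Pauls, J. T. Tyson, *An Introduction to the Heisenberg Group and the Sub-Riemannian Isoperimetric Problem*, Progress in Mathematics 259, Birkhäuser, 2007.
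4. A. Cesaroni, M. Novaga, P. Pozzi, *A semi-discrete scheme for horizontal mean curvature flow in the Heisenberg group*, arXiv:2610.20054 (2026).
5. M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.
6. N. Dirr, F. Dragoni, M. von Renesse, *Evolution by mean curvature flow in sub-Riemannian geometries: a stochastic approach*, Commun. Pure Appl. Anal. 9 (2010), 307–326.
7. L. C. Evans, J. Spruck, *Motion of level sets by mean curvature. I*, J. Differential Geom. 33 (1991), 635–681.
8. F. Ferrari, Q. Liu, J. J. Manfredi, *On the horizontal mean curvature flow for axisymmetric surfaces in the Heisenberg group*, Commun. Contemp. Math. 16 (2014); arXiv:1210.1086.
9. H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. 55 (1987), 369–384.
10. Q. Liu, J. J. Manfredi, X. Zhou, *Lipschitz continuity and convexity preserving for solutions of semilinear evolution equations in the Heisenberg group*, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1603.08986.
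11. J. B. Walsh, *Continuity of envelopes of plurisubharmonic functions*, J. Math. Mech. 18 (1968), 143–148.
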